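\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\swapnumbers \theoremstyle{definition}
\newtheorem{s}{}[subsection]
\newtheorem{rmk}[s]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[s]{Theorem}
\newtheorem{prop}[s]{Proposition}
\newtheorem{lem}[s]{Lemma}
\newtheorem{cor}[s]{Corollary}

\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakt}{{\mathfrak t}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\ca}{{\check{\alpha}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\spec}{Spec}

\title[Demazure modules are spanned by $T$-fixed point subschemes]
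{\bf Level one Demazure modules are spanned by $T$-fixed point subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a simple algebraic group over $\C$ of type $A$, $D$ or $E$,
with maximal torus $T$. We give a short uniform proof that restriction
identifies the sections of the level one line bundle on a Schubert
variety in $\Gr_G$ with its sections on the $T$-fixed point subscheme.
This theorem is due to Zhu in types $A$ and $D$ and for many coweights
in type $E$, and Besson and Hong completed type $E_6$. Our argument also
covers the remaining coweights in types $E_7$ and $E_8$. It rests on one
observation: a root current carries the linear span of an infinitesimal
fixed point onto the linear span of another, explicit, infinitesimal
fixed point.
\end{abstract}
\maketitle

\section*{Introduction}
\subsection{Zhu's isomorphism}

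\begin{s}
Let $G$ be a connected simple algebraic group over $\C$ and $T$ a maximal
torus. Let $\calL_G$ be the line bundle on the affine Grassmannian
$\Gr_G$ which restricts to the ample generator of the Picard group on
every component. A dominant coweight $\lambda$ determines a Schubert
variety $\overline{\Gr}_G^\lambda$, and the dual of
$\Gamma(\overline{\Gr}_G^\lambda,\calL_G)$ is an affine Demazure module
of level one. The fixed point subscheme $(\overline{\Gr}_G^\lambda)^T$ is
finite and usually not reduced. In order to explain geometrically the
Frenkel--Kac--Segal construction of the basic representation
(\cite{FK}, \cite{Se}), Zhu \cite{Z1} studied the restriction map
\begin{equation}\label{restriction}
\Gamma(\overline{\Gr}_G^\lambda,\calL_G)\longrightarrow
\Gamma((\overline{\Gr}_G^\lambda)^T,\calL_G).
\end{equation}
\end{s}

\begin{s}
His main theorem (\cite{Z1} Theorem 0.2.2) says that (\ref{restriction})
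is bijective for all $\lambda$ in types $A$ and $D$. In type $E$ it
covers the sums of fundamental coweights $\omega_i$, where $i\neq4$ for
$E_6$, $i\in\{1,2,6,7\}$ for $E_7$, and $i\in\{1,8\}$ for $E_8$
(Bourbaki's labelling). He expected these restrictions to be unnecessary.

The proof in \cite{Z1} reduces to fundamental coweights by degenerating a
product of Schubert varieties in the Beilinson--Drinfeld Grassmannian. It
then treats the fundamental coweights case by case, using rational curves
and Levi subgroups. Besson and Hong \cite{BH} extended this method to
$\omega_4$ in type $E_6$, with one step verified on a computer by
Scrimshaw. We know of no earlier proof for the remaining coweights in
types $E_7$ and $E_8$.
\end{s}

\subsection{Main Results}
We treat all cases at once.

\begin{thm}\label{Main}
Let $G$ be a connected simple algebraic group of type $A$, $D$ or $E$, of
any isogeny type. Then (\ref{restriction}) is an isomorphism for every
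dominant coweight $\lambda$.
\end{thm}

The proof needs only the action of an Iwahori subgroup, and Theorem
\ref{Main} will be deduced from the following more general statement.

\begin{thm}\label{Iwahori}
Let $G$ be simple and simply-connected, of type $A$, $D$ or $E$. Let
$X\subset\Gr_G$ be the reduced closure of an orbit of the standard
Iwahori subgroup. Then $\Gamma(X,\calL_G)\to\Gamma(X^T,\calL_G)$ is an
isomorphism.
\end{thm}

\begin{s}
The substance of the theorem is injectivity, and the argument for it runs
as follows. Embed $\Gr_G$ in the projective space of the basic
representation. Then $X$ spans a Demazure module $D$, and we must show
that $X^T$ spans $D$ too. Let $x$ be a $T$-fixed point with values in a
finite-dimensional algebra $R$, and let $\spn{x}$ be its linear span. For
a root vector $e$ with coroot $\alpha$, and an integer $m$, we translate
$x$ by the loop $(t-z)^{-\alpha}$ over a suitable quotient of $R[[z]]$.
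The result is a fixed point $x'$ with
\[\spn{x'}=\sum_{n\geq m}(e\otimes t^n)\spn{x}\]
(Proposition \ref{key}). If $x$ lies in $X$ and these operators belong to
the Iwahori subalgebra, then $\spn{x'}\subset D$. Since $X$ is cut out of
$\Gr_G$ by linear equations, $x'$ lies in $X^T$. So the span of $X^T$ is
a submodule of $D$. It contains the generator of $D$, and hence equals
$D$.
\end{s}

\subsection{Relation to earlier work}

\begin{s}
The proof uses no degeneration, no tensor product theorem for Demazure
modules, no dimension count and no case analysis. Nor does it use the
Frenkel--Kac--Segal theorem. Like \cite{Z1}, it relies on the foundations
of $\Gr_G$ and on the Borel--Weil theory of Kumar and Mathieu.

We quote one result that \cite{Z1} does not, and apply it once. This is
Ramanathan's theorem that Schubert varieties are linearly defined
\cite{Ra}, in its Kac--Moody form (Theorem \ref{Schubert}(2)). It says
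nothing about fixed points, and it holds in all types and at all levels.
In contrast, Theorem \ref{Iwahori} already fails for
$\calL_G^{\otimes2}$ on the Schubert curve $\bbP^1$.
\end{s}

\begin{s}
Several ideas below are borrowed. The interpretation of a vertex operator
as a loop with a zero or pole at a moving point goes back to Segal
\cite{Se}, and Lemma \ref{vertex} is a geometric form of the Frenkel--Kac
formula \cite{FK} on the vacuum vector. It can also be seen as a version
in families of Zhu's rational curves of degree one (\cite{Z1} Lemma
2.2.2). Lemma \ref{fixed} and Proposition \ref{surjective} are
essentially Zhu's (\cite{Z1} Theorem 1.3.4 and Proposition 2.1.1), as is
the use of the Heisenberg algebra for the latter; we prove both directly.

Applied to tangent vectors, Ramanathan's theorem gives Polo's criterion
\cite{Po}. Besson, Hong and Yu \cite{BHY} combine that criterion with the
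Frenkel--Kac construction to study tangent spaces of Schubert varieties.
For intersections of closures of semi-infinite orbits there is an
analogue of (\ref{restriction}), for which see \cite{MYZ} \S 2.4 and
\cite{Sh}. What we add is Proposition \ref{key} and its use in
\S\ref{end}.
\end{s}

\subsection{Contents}
In \S\ref{recollection} we state the results that we quote and describe
the fixed points. In \S\ref{proof} we prove Theorems \ref{Main} and
\ref{Iwahori}. In \S\ref{boson} we recover from Proposition \ref{key} the
decomposition of the basic representation into Fock modules.

\subsection{Notation and Conventions}
Put $\calO=\C[[t]]$, $\K=\C((t))$ and $\Gr_G=G_\K/G_\calO$. A \emph{test
ring} is a finite-dimensional commutative $\C$-algebra $R$, possibly
zero. It is a finite product of local test rings, and
$R((t))=R\otimes\K$. For a vector space $V$ we write $V_R=V\otimes R$,
$V^*$ for the full dual, and $\bbP(V)$ for the ind-scheme of lines in
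$V$. Linear forms and operators on $V$ are extended $R$-linearly to
$V_R$.

Fix a Borel subgroup $B\supset T$, and let $I\subset G_\calO$ be its
preimage under $t\mapsto0$, the standard Iwahori subgroup. The Lie
algebras of $G$ and $T$ are $\frakg$ and $\frakt$, and
$\Lambda_G\subset\frakt$ is the coweight lattice. For $\mu\in\Lambda_G$
and a unit $p$ of $R((t))$, put $p^\mu=\mu(p)\in T(R((t)))$. The base
point of $\Gr_G$ is $s^0$, and $s^\mu=t^\mu s^0$.

As in \cite{Z1}, $\ca$ denotes a root and $\alpha$ its coroot. We choose
root vectors with $[e_\ca,e_{-\ca}]=\alpha$. The invariant form
$(\,,\,)$ on $\frakg$ is normalized so that $(e_\ca,e_{-\ca})=1$ when
$\ca$ is long. In types $A$, $D$ and $E$ every root is long.

An $R$-point is \emph{$T$-fixed} if it is fixed by $T(R')$ for every
$R$-algebra $R'$. The $T$-fixed points of a $T$-variety $X$ are
represented by a closed subscheme $X^T$.

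\section{Affine Grassmannians}\label{recollection}
In this section $G$ is simple and simply-connected, of arbitrary type.

\subsection{The projective embedding}

\begin{s}
The affine algebra $\hat{\frakg}=\frakg\otimes\K\oplus\C K$ has the
bracket
\[[\xi\otimes\varphi,\eta\otimes\psi]
=[\xi,\eta]\otimes\varphi\psi+(\xi,\eta)\res(\psi\,d\varphi)K.\]
Let $V$ be its basic representation, with highest weight vector $v$. Thus
$V$ is irreducible, $K$ acts as $1$, $\frakg\otimes\calO$ kills $v$, and
every $e_\ca\otimes t^n$ acts locally nilpotently. The following facts
are standard. For (1), which is due to Faltings, and for (2), see
\cite{LS} \S 4 and \cite{Ku2} Chapter XIII. For (3), see \cite{Z2}
\S 2.3.
\end{s}

\begin{thm}\label{basic}
(1) Let $R$ be a test ring and $g\in G(R((t)))$. There is an $R$-linear
automorphism $\hat g$ of $V_R$, unique up to $R^\times$, such that
\begin{equation}\label{lift}
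\hat g\,\xi\,\hat g^{-1}=\Ad_g\xi+\res(g^{-1}dg,\xi)
\qquad\mbox{for all }\xi\in\frakg\otimes R((t)).
\end{equation}

(2) There is a closed embedding $\Gr_G\subset\bbP(V)$ which sends $gs^0$
to the line $R\,\hat gv$, and $\calL_G$ is the restriction of $\calO(1)$.

(3) Let $G^-(R)$ be the kernel of the map $G(R[t^{-1}])\to G(R)$ given by
$t^{-1}\mapsto0$. For $\mu\in\Lambda_G$, the map $G^-\to\Gr_G$,
$\gamma\mapsto t^\mu\gamma s^0$, is an open embedding. Its image contains
the orbit $Is^\mu$, so these open sets cover $\Gr_G$.
\end{thm}

\begin{s}\label{exp}
We call $\hat g$ a \emph{lift} of $g$. Lifts are compatible with products
and with base change. Suppose that $\eta$ lies in $e_\ca\otimes R((t))$,
or in $\frakt\otimes\frakm((t))$ for a nilpotent ideal $\frakm\subset R$.
Then $\eta$ is locally nilpotent on $V_R$, and the operator $\exp\eta$ is
a lift of the loop $\exp\eta$. Indeed, $\eta$ and $d\eta/dt$ commute in
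the loop algebra, so the only central term in $\exp(\ad\eta)\xi$ is
$\res(d\eta,\xi)$.
\end{s}

\begin{s}\label{span}
Let $R$ be a test ring and $x\in\Gr_G(R)$. The corresponding line in
$V_R$ is free; let $u$ be a generator. The \emph{span} $\spn{x}$ is the
smallest subspace $S\subset V$ such that $u\in S\otimes R$, that is, such
that $x$ factors through $\bbP(S)$. For $\sigma\in V^*$,
\begin{equation}\label{annihilator}
\sigma\mbox{ vanishes on }\spn{x}\iff\sigma(u)=0\mbox{ in }R.
\end{equation}
The choice of $u$ trivializes $x^*\calL_G$, and in this trivialization
the pullback of the section $\sigma$ is $\sigma(u)$.
\end{s}

\subsection{Schubert varieties and Demazure modules}

\begin{s}\label{Demazure}
By a \emph{Schubert variety} we now mean the reduced closure $X$ of an
orbit $Is^\mu$, $\mu\in\Lambda_G$. The ind-scheme $\Gr_G$ is reduced, and
is the direct limit of its Schubert varieties (\cite{LS} \S 4). Let
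$v_\mu\in V$ generate the line $s^\mu$. Put $m_\ca=0$ if $\ca$ is
positive and $m_\ca=1$ if $\ca$ is negative, so that the real root
vectors of $I$ are
\begin{equation}\label{positive}
e_\ca\otimes t^n,\qquad n\geq m_\ca.
\end{equation}
The linear span of $X$ is the \emph{Demazure module} $D_X\subset V$. It
is the smallest subspace that contains $v_\mu$ and is stable under the
operators (\ref{positive}).
\end{s}

\begin{thm}\label{Schubert}
Let $X\subset Y$ be Schubert varieties.

(1) The restriction $V^*\to\Gamma(X,\calL_G)$ is surjective. Thus
$\Gamma(X,\calL_G)=D_X^*$.

(2) As a subscheme of $Y$, $X$ is the common zero scheme of the sections
in $\Gamma(Y,\calL_G)$ that vanish on $X$.
\end{thm}

Both statements hold for any ample line bundle on a flag variety of a
symmetrizable Kac--Moody group. Part (1) is due to Kumar \cite{Ku1} and
Mathieu \cite{Ma}; see also \cite{Ku2} Chapter VIII. Part (2) is due to
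Ramanathan \cite{Ra} in finite type. For the Kac--Moody case see
\cite{HLR} \S 4; it also follows from the standard monomial theory of
\cite{Li}. We use it in the following form.

\begin{cor}\label{linear}
Let $R$ be a test ring and $x\in\Gr_G(R)$. If $\spn{x}\subset D_X$, then
$x\in X(R)$.
\end{cor}
\begin{proof}
The point $x$ factors through some Schubert variety $Y\supset X$. By (1)
for $Y$, a section of $\calL_G$ on $Y$ that vanishes on $X$ comes from a
linear form that vanishes on $D_X$. Its pullback by $x$ is zero, by
(\ref{annihilator}). Now apply (2).
\end{proof}

\subsection{$T$-fixed points}
Every point $gs^0$ with $g\in T(R((t)))$ is $T$-fixed, because $T$
commutes with $g$. Here is the converse.

\begin{lem}\label{fixed}
Let $(R,\frakm)$ be a local test ring. Every $T$-fixed point
$x\in\Gr_G(R)$ has the form $gs^0$, where
\begin{equation}\label{normal form}
g=t^\mu\exp\Bigl(\sum_{n>0}a_nt^{-n}\Bigr),\qquad
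\mu\in\Lambda_G,\quad a_n\in\frakt\otimes\frakm,
\end{equation}
and the sum is finite.
\end{lem}
\begin{proof}
By Theorem \ref{basic}(3), $x=t^\mu\gamma s^0$ for some $\mu$ and a
unique $\gamma\in G^-(R)$. For $\tau\in T$ we have
$\tau x=t^\mu(\tau\gamma\tau^{-1})s^0$, so $\gamma$ commutes with $T$.
The scheme-theoretic centralizer of $T$ in $G$ is $T$, and hence
$\gamma\in T(R[t^{-1}])$. A unit of $R[t^{-1}]$ with constant term $1$
lies in $1+t^{-1}\frakm[t^{-1}]$, so we may take the logarithm of
$\gamma$.
\end{proof}

\begin{s}\label{tautological}
In particular, each open set in Theorem \ref{basic}(3) contains just one
closed fixed point. So for a Schubert variety $X$ the scheme $X^T$ is
finite. Write $X^T=\spec R$ and $R=\prod_\mu R_\mu$, where $R_\mu$ is the
local ring at $s^\mu$. The inclusion of $X^T$ in $\Gr_G$ is then a point
\[x=gs^0,\qquad g\in T(R((t))),\]
where $g$ has the form (\ref{normal form}) over each $R_\mu$. We call $x$
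the \emph{tautological point} of $X^T$.
\end{s}

\section{Proof of Theorem \ref{Main}}\label{proof}

\subsection{First Reductions}

\begin{lem}\label{reduction}
Theorem \ref{Iwahori} implies Theorem \ref{Main}.
\end{lem}
\begin{proof}
The neutral component of $\Gr_G$ is $\Gr_{\tilde G}$, where $\tilde G$ is
the simply-connected cover of $G$ (\cite{Z2} Theorem 1.3.11). The torus
$T$ and its preimage in $\tilde G$ have the same fixed point subschemes.
The elements of length zero in the extended affine Weyl group represent
all classes in $\pi_0(\Gr_G)=\pi_1(G)$ and normalize $I$ (\cite{IM}). So
there is a loop $\gamma=t^\nu\dot w$, with $\nu\in\Lambda_G$ and
$\dot w\in N_G(T)$, which normalizes $I$ and moves
$\overline{\Gr}_G^\lambda$ into $\Gr_{\tilde G}$.

The projective variety $X=\gamma\overline{\Gr}_G^\lambda$ is irreducible
and $I$-stable, so it is the closure of an Iwahori orbit in
$\Gr_{\tilde G}$. Since $\gamma$ normalizes $T$, it carries
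$(\overline{\Gr}_G^\lambda)^T$ onto $X^T$. Since it is an isomorphism
between two components, it matches the ample generators of their Picard
groups. It therefore identifies (\ref{restriction}) with the restriction
map for $X$.
\end{proof}

From now on $G$ is simply-connected. The surjectivity in Theorem
\ref{Iwahori} holds in every type.

\begin{prop}\label{surjective}
For every Schubert variety $X$, the map
$\Gamma(X,\calL_G)\to\Gamma(X^T,\calL_G)$ is surjective.
\end{prop}
\begin{proof}
Let $x=gs^0$ be the tautological point of $X^T=\spec R$. By \ref{span},
it suffices to show that the subspace
$M=\{\sigma(\hat gv)\mid\sigma\in V^*\}$ of $R$ is all of $R$. Write
\[g^{-1}dg=\sum_{n\geq0}b_nt^{-n-1}dt,\qquad b_n\in\frakt\otimes R.\]
Over $R_\mu$ we have $b_0=\mu$, and $b_n=-na_n$ for $n>0$. For
$h\in\frakt$ and $n\geq0$, the operator $h\otimes t^n$ kills $v$, so
(\ref{lift}) gives
\begin{equation}\label{eigenvector}
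(h\otimes t^n)\,\hat gv=-(b_n,h)\,\hat gv.
\end{equation}
Replacing $\sigma$ by $\sigma\circ(h\otimes t^n)$, we see that $M$ is
stable under multiplication by the subalgebra $A\subset R$ generated by
the elements $(b_n,h)$.

We claim that $A=R$. The element $(b_0,h)$ is the constant $(\mu,h)$ on
$R_\mu$, so $A$ contains the idempotents of $R$. It also contains the
coordinates of the $a_n$. Hence $g\in T(A((t)))$, and the closed
embedding $x$ factors through $\spec R\to\spec A$. The latter map is then
a closed embedding too, which proves the claim.

Thus $M$ is an ideal of $R$. It lies in no maximal ideal, because
$\hat gv$ is nonzero modulo each of them. So $M=R$.
\end{proof}

\subsection{Root currents and fixed points}
In this subsection $\ca$ is a long root, and $e=e_\ca$, $f=e_{-\ca}$.

\begin{lem}\label{vertex}
Let $R$ be a test ring and let $z\in R$ be nilpotent. Then the point
$(t-z)^{-\alpha}s^0$ is the line generated by
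\[\Bigl(e\otimes\frac1{t-z}\Bigr)v=\sum_{k\geq0}z^k(e\otimes t^{-k-1})v.\]
\end{lem}
\begin{proof}
Put $p=t-z$, $E=e\otimes p^{-1}$ and $F=f\otimes p$. Since $(e,f)=1$ and
$\res(dp/p)=1$, we have $[F,E]=K-\alpha$, and $(F,K-\alpha,E)$ is an
$\mathfrak{sl}_2$-triple. Now $Fv=0$, $(K-\alpha)v=v$, and $E$ is locally
nilpotent. By $\mathfrak{sl}_2$-theory, $FEv=v$ and $E^2v=0$. Therefore
\[\exp(-F)\exp(E)v=\exp(-F)(v+Ev)=Ev.\]
By \ref{exp}, the operator $\exp(-F)\exp(E)$ is a lift of the image of
\[\begin{pmatrix}1&0\\-p&1\end{pmatrix}
\begin{pmatrix}1&p^{-1}\\0&1\end{pmatrix}=
\begin{pmatrix}p^{-1}&0\\0&p\end{pmatrix}
\begin{pmatrix}p&1\\-1&0\end{pmatrix}\]
under the homomorphism $SL_2\to G$ attached to $\ca$. On the right, the
first factor maps to $p^{-\alpha}$. The second lies in $SL_2(R[[t]])$,
and so fixes $s^0$.
\end{proof}

\begin{prop}\label{key}
Let $R$ be a test ring, let $x=gs^0$ with $g\in T(R((t)))$, and let
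$m\in\Z$. Then there are a test ring $R'$ and a $T$-fixed point
$x'\in\Gr_G(R')$ such that
\[\spn{x'}=\sum_{n\geq m}(e\otimes t^n)\spn{x}.\]
\end{prop}
\begin{proof}
Put $c(t)=\ca(g)^{-1}\in R((t))$, and let $z$ be a new variable. The set
\[J=\{P\in R[[z]]\mid z^mc(z)P(z)\in R[[z]]\}\]
is an ideal of $R[[z]]$, and it contains a power of $z$. So
$R'=R[[z]]/J$ is a test ring in which $z$ is nilpotent. Define
\[x'=g\,(t-z)^{-\alpha}s^0\in\Gr_G(R').\]
This point is $T$-fixed. By Lemma \ref{vertex}, its line is generated by
the image in $V_{R'}$ of
\[y(z)=\sum_{k\geq0}z^k\,\hat g(e\otimes t^{-k-1})v\in V_R[[z]].\]

The same series describes the action of the operators $e\otimes t^n$ on
$\hat gv$:
\begin{equation}\label{residue}
(e\otimes t^n)\,\hat gv=\hat g\,(e\otimes t^nc(t))\,v
=\res\bigl(z^nc(z)y(z)\,dz\bigr).
\end{equation}
The first equality is (\ref{lift}), whose central term vanishes because
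$(\frakt,e)=0$. The second holds because $e\otimes R[[t]]$ kills $v$,
and the coefficient of $t^{-k-1}$ in $t^nc(t)$ is
$\res(z^{n+k}c(z)\,dz)$.

For $\sigma\in V^*$ we now obtain
\begin{align*}
\sigma\mbox{ vanishes on }\spn{x'}
&\iff\sigma(y(z))\in J\\
&\iff\res\bigl(z^nc(z)\,\sigma(y(z))\,dz\bigr)=0\mbox{ for all }n\geq m\\
&\iff\sigma\bigl((e\otimes t^n)\,\hat gv\bigr)=0\mbox{ for all }n\geq m\\
&\iff\sigma\mbox{ vanishes on }(e\otimes t^n)\spn{x}
\mbox{ for all }n\geq m.
\end{align*}
These steps use, in order, (\ref{annihilator}) for $x'$, the definition
of $J$, formula (\ref{residue}), and (\ref{annihilator}) for $x$ and the
forms $\sigma\circ(e\otimes t^n)$. The two subspaces in the proposition
thus have the same annihilator, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{Iwahori}}\label{end}
Let $X$ be the closure of $Is^\mu$, and let $x$ be the tautological point
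of $X^T$. Then $v_\mu\in\spn{x}\subset D_X$. By Theorem
\ref{Schubert}(1) and \ref{span}, the kernel of the restriction map is
the annihilator of $\spn{x}$ in $D_X^*$. In view of Proposition
\ref{surjective}, it remains to show that $\spn{x}=D_X$.

Let $\ca$ be any root. It is long, since $G$ is simply-laced. Proposition
\ref{key} provides a $T$-fixed point $x'$ with
\[\spn{x'}=\sum_{n\geq m_\ca}(e_\ca\otimes t^n)\spn{x}\subset D_X.\]
By Corollary \ref{linear}, $x'$ is a point of $X$. Being $T$-fixed, it
factors through $X^T$, and therefore $\spn{x'}\subset\spn{x}$. This shows
that $\spn{x}$ is stable under all the operators (\ref{positive}). As it
contains $v_\mu$, it equals $D_X$ by \ref{Demazure}.

This proves Theorem \ref{Iwahori}, and Theorem \ref{Main} follows by
Lemma \ref{reduction}. \qed

\begin{rmk}
The smallest example shows how Proposition \ref{key} produces the
nilpotents of $X^T$. Let $G=SL_2$ and $X=\overline{\Gr}_G^\alpha$, so
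that $D_X=\C v\oplus(\frakg\otimes t^{-1})v$. The reduced point
$s^\alpha$ is the line through $(f\otimes t^{-1})v$. Apply the
proposition to it with $m=0$. Then $c=t^{-2}$, $R'=\C[z]/(z^2)$ and
$x'=(1+zt^{-1})^\alpha s^0$. This is a double point at $s^0$. Its span
has the basis $v$, $(\alpha\otimes t^{-1})v$, and these are indeed the
images of $(f\otimes t^{-1})v$ under $e\otimes t$ and $e\otimes1$.
Together with $s^{\alpha}$ and $s^{-\alpha}$, it accounts for the four
dimensions of $D_X$.
\end{rmk}

\section{The bosonic realization}\label{boson}

\subsection{Decomposition into Fock modules}
Let $\hat{\frakt}=\frakt\otimes\K\oplus\C K$ be the Heisenberg subalgebra
of $\hat{\frakg}$. For $\mu\in\frakt$, the Fock module $\pi_\mu$ is
induced from the character of $\frakt\otimes\calO\oplus\C K$ given by
$h\otimes\varphi\mapsto(\mu,h)\varphi(0)$ and $K\mapsto1$. It is
irreducible. Zhu's route from Schubert varieties to the
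Frenkel--Kac--Segal isomorphism passes through the following classical
statement (see \cite{Z1} Theorem 3.1.2). Proposition \ref{key} gives it
directly, without Theorem \ref{Schubert}.

\begin{cor}
Let $G$ be simply-connected of type $A$, $D$ or $E$. Then
$V\cong\bigoplus_{\mu\in\Lambda_G}\pi_\mu$ as a $\hat{\frakt}$-module.
\end{cor}
\begin{proof}
Consider the sum of the spans of all $T$-fixed points of $\Gr_G$ with
values in test rings; local test rings give the same sum. By Lemma
\ref{fixed} and Proposition \ref{key}, it is stable under every
$e_\ca\otimes t^n$, $n\in\Z$. It is therefore a nonzero
$\hat{\frakg}$-submodule, and so equals $V$.

By \ref{exp}, the point given by (\ref{normal form}) is the line through
$\exp(\sum a_nt^{-n})v_\mu$, so its span lies in $U(\hat{\frakt})v_\mu$.
Hence $V=\sum_\mu U(\hat{\frakt})v_\mu$. The computation
(\ref{eigenvector}) for $g=t^\mu$ shows that
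$U(\hat{\frakt})v_\mu\cong\pi_{-\mu}$. The sum is direct because $\frakt$
acts on its terms by distinct characters.
\end{proof}

\end{document}
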